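\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open Problem}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}

\title{Breaking the $2^n$ barrier for the Tutte polynomial\\ of $(\alpha,\Delta)$-bounded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tutte polynomial of a graph, which determines its number of $q$-colorings for every $q$, can be computed in $O^*(2^n)$ time (Bj\"orklund, Husfeldt, Kaski and Koivisto, 2008). Zamir (2020) showed that the chromatic number can be computed exponentially faster when $\alpha n$ vertices have degree at most $\Delta$. We prove the same for the entire Tutte polynomial, and hence for counting colorings and for Max-$k$-Cut. The saving in the exponent is $\alpha 2^{-O(\Delta^2)}$, independently of the number of colors. More generally, it suffices that $\alpha n$ vertices have neighborhoods within distance $\Delta$ of one common set, so all degrees may be linear. We also determine the constant in Zamir's removal lemma for small sets almost exactly: it is at least $\frac12(C+2)^{-\Delta}$, where the known upper bound is $(C+1)^{-\Delta}$. We do not break the $2^n$ barrier for all graphs.
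\end{abstract}

\section{Introduction}

Bj\"orklund, Husfeldt and Koivisto \cite{BHK} used inclusion--exclusion to compute the chromatic number of an $n$-vertex graph in $O^*(2^n)$ time. Their method counts the colorings as well. Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{Tutte} extended it to the Tutte polynomial, which also determines the optimum of Max-$k$-Cut for every $k$.

For a fixed number of colors, the $2^n$ barrier has since fallen. Zamir \cite{Zamir} broke it for $5$-coloring and $6$-coloring. Pratt \cite{Pratt} broke it for every fixed $k$, as did concurrent work of Zamir cited there. Recent preprints refute the Exponential Time Hypothesis and its counting version; see Gaspers \cite{Gaspers}. It follows that for fixed $q$, proper $q$-colorings can be counted in $2^{o(n)}$ time, and that the $q$-state Potts model can be evaluated in this time on graphs with $O(n)$ edges. The barrier was also broken for the permanent \cite{Curt} and for counting Hamiltonian cycles \cite{FK}.

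These results do not cover exact counting with an unbounded number of colors. Nor do they cover soft constraints, as in Max-$k$-Cut, on dense graphs. To our knowledge the following question is open.

\begin{open}\label{openall}
Can the Tutte polynomial, or even the chromatic polynomial, of every graph be computed in $O((2-\varepsilon)^n)$ time for some $\varepsilon>0$?
\end{open}

We fall short of settling Problem~\ref{openall}. We answer it for the family of graphs studied in \cite{Zamir}, and for a larger family.

\begin{definition}[\cite{Zamir}]
An $n$-vertex graph is \emph{$(\alpha,\Delta)$-bounded} if at least $\alpha n$ of its vertices have degree at most $\Delta$.
\end{definition}

\begin{theorem}\label{main}
Let $\alpha>0$ and let $\Delta\ge1$ be an integer. The Tutte polynomial of an $(\alpha,\Delta)$-bounded graph can be computed deterministically in time
\[
O^*\big(2^{(1-\gamma)n}\big),\qquad\text{where }\gamma=\alpha\cdot 2^{-3(\Delta+1)^2}.
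\]
The same bound holds for the Potts partition function with arbitrary integer edge weights.
\end{theorem}

For graphs of bounded \emph{maximum} degree, an exponential saving for the Tutte polynomial was obtained in \cite{Tutte}. That algorithm runs in time proportional, up to a polynomial factor, to the number of connected vertex sets. A single vertex of full degree already creates $2^{n-1}$ such sets, and an $(\alpha,\Delta)$-bounded graph may contain an arbitrary graph on $(1-\alpha)n$ vertices.

Zamir's algorithm for $(\alpha,\Delta)$-bounded graphs computes the chromatic number. It enumerates the colors of a small set of vertices, which requires a bounded number of colors. With more than $\Delta$ colors it deletes the low-degree vertices, which preserves colorability but not the number of colorings. Its saving is doubly exponentially small in $\Delta$.

Low degree is only one way for many vertices to resemble each other.

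\begin{definition}
A graph $G=(V,E)$ is \emph{$(\alpha,\Delta)$-concentrated} if there is a set $T\subseteq V$ such that at least $\alpha n$ vertices $v$ satisfy $|(N(v)\triangle T)\setminus\{v\}|\le\Delta$.
\end{definition}

The choice $T=\emptyset$ gives the $(\alpha,\Delta)$-bounded graphs, and $T=V$ gives their complements.

\begin{theorem}\label{twins}
The Tutte polynomial of an $(\alpha,\Delta)$-concentrated graph can be computed deterministically in time $O^*(2^{(1-\gamma)n})$, where $\gamma=\alpha\cdot2^{-O(\Delta^2)}$. The set $T$ need not be given.
\end{theorem}

\begin{corollary}\label{cor}
For all $\alpha,\Delta>0$ there is $\varepsilon>0$ for which the following holds. On $(\alpha,\Delta)$-concentrated graphs, the number of proper $k$-colorings, the optimum of Max-$k$-Cut and the number of optimal $k$-cuts can be computed in $O((2-\varepsilon)^n)$ time, for all $k\le n$ simultaneously.
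\end{corollary}

Both theorems use the removal lemma for small sets of \cite{Zamir}. We prove it with a nearly optimal constant. Families of sets may contain repetitions.

\begin{theorem}\label{removal}
Let $\F$ be a family of sets of size at most $\Delta$, and let $C\ge0$. In polynomial time one can find a subfamily $\F'$ and a set $U\subseteq\bigcup\F$ such that the intersection of any two members of $\F'$ is contained in $U$, and
\[
|\F'|\ \ge\ \frac{|\F|}{2(C+2)^{\Delta}}+C|U| .
\]
\end{theorem}

The coefficient of $|\F|$ obtained in \cite{Zamir} is $1/(\Delta e^{1+C\Delta^2})$. The appendix of that paper gives a construction, arising from discussions with Alon, which shows that for a positive integer $C$ the coefficient cannot exceed $(C+1)^{-\Delta}$. Theorem~\ref{removal} closes this gap, up to a factor of $2$ and the change from $C+1$ to $C+2$.

\subsection{Organization of the Paper}
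Section~\ref{prel} fixes notation, and Section~\ref{old} recalls the $O^*(2^n)$ algorithm. Section~\ref{alg} proves Theorems~\ref{main} and~\ref{twins}, using Theorem~\ref{removal} as a black box. Section~\ref{sec:removal} proves Theorem~\ref{removal} and can be read independently. Section~\ref{concl} lists open problems.

\section{Preliminaries}\label{prel}

Graphs are simple, and $n=|V|$. We write $N(v)$ for the neighborhood of $v$, and $e(A)$ for the number of edges inside $A\subseteq V$. The notation $O^*$ hides a polynomial in the input length whose degree does not depend on $\alpha$ or $\Delta$.

A \emph{$q$-partition} of a set is an ordered partition $(A_1,\dots,A_q)$ of it into possibly empty classes. Given edge weights $w_e$, let $w(A)$ be the product of the weights of the edges inside $A$. The \emph{Potts partition function} is
\[
Z(G;q,w)=\sum_{(A_1,\dots,A_q)}\ \prod_{c=1}^q w(A_c),
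\]
where the sum is over the $q$-partitions of $V$. The Fortuin--Kasteleyn identity \cite{FKa} states that
\[
Z(G;q,w)=\sum_{E'\subseteq E}q^{\kappa(E')}\prod_{e\in E'}(w_e-1),
\]
where $\kappa(E')$ is the number of components of $(V,E')$. Thus $Z$ is a polynomial in $q$ of degree at most $n$.

If all weights equal $w$, then $Z$ has degree at most $|E|$ in $w$, and it determines the Tutte polynomial $T_G$ through
\[
Z\big(G;(x-1)(y-1),y\big)=(x-1)^{\kappa(E)}(y-1)^n\,T_G(x,y).
\]
By interpolation, it suffices to evaluate $Z$ at integers $1\le q\le n+1$ and $1\le w\le |E|+1$. From now on $q\le n+1$.

The coefficient of $w^j$ in $Z(G;k,w)$ counts the $k$-colorings with exactly $j$ monochromatic edges. Hence Corollary~\ref{cor} follows from Theorem~\ref{twins}.

We use the Caro--Wei bound \cite{Caro,Wei}. Every graph has an independent set of size at least $\sum_v 1/(1+\deg v)$. Such a set is found by repeatedly choosing a vertex of minimum degree and deleting it together with its neighbors.

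\subsection{Inverse M\"obius Transform}
For a function $f$ from the subsets of $V$ to a commutative ring, let $\hat f(X)=\sum_{A\subseteq X}f(A)$. Yates' method computes $\hat f$ by performing one \emph{step} for each $u\in V$, in any order. The step for $u$ adds $f(X\setminus\{u\})$ to $f(X)$, for every $X\ni u$. It is undone by the corresponding subtraction.

\section{Overview of the $O^*(2^n)$ algorithm}\label{old}

We recall the algorithm in the form of fast subset convolution \cite{Fourier,Tutte}. For a function $g$ on the subsets of $V$, define
\[
g^{*q}(X)=\sum_{(A_1,\dots,A_q)}\prod_{c=1}^q g(A_c),
\]
summing over the $q$-partitions of $X$. For $g(A)=w(A)$ we have $Z(G;q,w)=g^{*q}(V)$.

Let $t$ be an indeterminate, and work modulo $t^{n+1}$. Put $f(A)=g(A)t^{|A|}$ and
\[
f_q(X)=\sum_{A_1\cup\dots\cup A_q=X}\ \prod_{c=1}^q f(A_c).
\]
Then
\begin{equation}\label{conv}
\widehat{f_q}(X)=\hat f(X)^q\qquad\text{and}\qquad g^{*q}(X)=[t^{|X|}]\,f_q(X).
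\end{equation}
The first identity holds because both sides sum over all $q$-tuples of subsets of $X$. The second holds because a cover of $X$ is a partition exactly when its total size is $|X|$. One transform, a pointwise power and one inverse transform therefore give all the values of $g^{*q}$ in $O^*(2^n)$ ring operations.

\section{Faster Algorithms for $(\alpha,\Delta)$-bounded Graphs}\label{alg}

We first outline the approach. Let $S$ be an independent set of low-degree vertices, and let $W=V\setminus S$. Fix a $q$-partition of $W$. Summing over the color of $v\in S$ gives the factor
\[
\sum_{c=1}^q\ \prod_{u\in A_c\cap N(v)}w_{uv}\ =\ q+\sum_{c=1}^q\Big(\prod_{u\in A_c\cap N(v)}w_{uv}-1\Big).
\]
So we may either drop $v$, at the price of the constant factor $q$, or keep it with a modified weight. The modified weight vanishes on every class that contains no neighbor of $v$. If the neighborhoods are disjoint, only an exponentially small fraction of all sets can then occur as classes. Section~\ref{disjoint} runs the convolution on these sets alone.

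In general the neighborhoods overlap, and Theorem~\ref{removal} confines the overlaps to a small set $U$. Enumerating the colors of $U$ would cost $q^{|U|}$, which is too much when $q$ grows. Section~\ref{general} enumerates only which pairs of vertices in $U$ with a common neighbor in $S$ have equal colors. Section~\ref{gen} extends the argument to concentrated graphs.

\subsection{Disjoint neighborhoods}\label{disjoint}

Fix a partition $V=S\cup W$ and pairwise disjoint sets $P(v)\subseteq W$, for $v\in S$, each of size at most $\Delta$. Define
\[
\U=\{X\subseteq V:\ X\cap P(v)\ne\emptyset\text{ for every }v\in X\cap S\}.
\]
This family is closed under unions, under adding a vertex of $W$, and under removing a vertex of $S$.

The sets $P(v)\cup\{v\}$ are disjoint. Membership in $\U$ forbids exactly one intersection with each of them, namely $\{v\}$. Hence
\begin{equation}\label{size}
|\U|=2^n\prod_{v\in S}\big(1-2^{-|P(v)|-1}\big)\le 2^n\exp\big(-2^{-\Delta-1}|S|\big).
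\end{equation}
This product structure also lets us list $\U$ and index its members efficiently.

The next lemma is an instance of the trimming technique of Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{Trim}, which is also used in \cite{Zamir}.

\begin{lemma}\label{trim}
If $g$ vanishes outside $\U$, then so does $g^{*q}$. Given the values of $g$ on $\U$, those of $g^{*q}$ can be computed in $O^*(|\U|)$ ring operations.
\end{lemma}

\begin{proof}
Consider any function that vanishes outside $\U$. Apply Yates' method to it, performing the steps for $W$ before the steps for $S$.

If $X\notin\U$ and $u\in W$, then $X\setminus\{u\}\notin\U$. Thus the function still vanishes outside $\U$ after each step for $W$. These steps can be performed on $\U$ alone, reading missing entries as zero.

If $X\in\U$ and $u\in S$, then $X\setminus\{u\}\in\U$. Thus a step for $S$ computes the new values on $\U$ from the old values on $\U$.

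We obtain the transform on $\U$ in $O(n|\U|)$ operations. Each restricted step can be undone. Therefore a function vanishing outside $\U$ can be recovered, at the same cost, from the values of its transform on $\U$.

Now take $f$ and $f_q$ as in Section~\ref{old}. Both vanish outside $\U$, the second because $\U$ is closed under unions. We compute $\hat f$ on $\U$, raise it to the power $q$, recover $f_q$, and apply \eqref{conv}.
\end{proof}

We use the lemma over $\mathbb Z$ and over $\mathbb Q[y]/(y^{n+1})$. In both cases the values of $g$ have polynomial bit length and a common denominator of polynomial bit length. Since $q\le n+1$, all intermediate values have polynomial bit length too.

\subsection{From disjoint neighborhoods to $(\alpha,\Delta)$-bounded graphs}\label{general}

Let $S$ be an independent set of vertices of degree at most $\Delta$, and let $W=V\setminus S$. Suppose that $U\subseteq W$ is such that the sets $P(v)=N(v)\setminus U$, for $v\in S$, are pairwise disjoint. Define $\U$ from these sets. Put $H(v)=N(v)\cap U$, and for $A\subseteq V$ let
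\[
h_v(A)=\prod_{u\in A\cap H(v)}w_{uv},\qquad p_v(A)=\prod_{u\in A\cap P(v)}w_{uv}.
\]

Let $\Gamma$ be the graph on $U$ in which every set $H(v)$ is a clique and there are no other edges. It has at most $\Delta^2|S|$ edges.

\begin{definition}
A \emph{pattern} is a set $F\subseteq E(\Gamma)$ that contains every edge of $\Gamma$ whose ends lie in the same component of $(U,F)$. A set $A$ \emph{respects} $F$ if every edge of $F$ has both or neither of its ends in $A$, and no edge of $E(\Gamma)\setminus F$ has both ends in $A$.
\end{definition}

For a $q$-partition of $W$, the monochromatic edges of $\Gamma$ form a pattern. This pattern equals $F$ if and only if all the classes respect $F$.

\begin{lemma}\label{patterns}
Let $C\ge1$ and suppose that $|U|\le|S|/C$. All patterns can be listed in time
\[
O^*\Big(\exp\Big(\frac{\ln(e\Delta^2C)}{C}\,|S|\Big)\Big).
\]
\end{lemma}

\begin{proof}
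A pattern is determined by a spanning forest of $(U,F)$, which has at most $|U|$ edges. We go over all sets of at most $|U|$ edges of $\Gamma$, form the pattern with the same components, and discard duplicates.

If $U$ is empty there is one such set. Otherwise there are at most $(e\Delta^2|S|/|U|)^{|U|}$. The function $x\ln(e\Delta^2/x)$ increases on $(0,\Delta^2]$, so we may bound it at $x=|U|/|S|$ by its value at $1/C$.
\end{proof}

Fix a pattern $F$. Since $H(v)$ is a clique of $\Gamma$, the pattern splits it into \emph{blocks} $B_1,\dots,B_r$: two vertices of $H(v)$ lie in the same block when they are joined in $F$. In any $q$-partition of $W$ with pattern $F$, the blocks are exactly the nonempty sets $A_c\cap H(v)$. Consequently
\begin{equation}\label{av}
\sum_{c=1}^q h_v(A_c)\ =\ q-r+\sum_{j=1}^r\prod_{u\in B_j}w_{uv}\ =:\ a_{v,F}.
\end{equation}
The key point is that $a_{v,F}$ depends only on $F$ and not on the partition.

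Define $g_F(A)=0$ if $A$ does not respect $F$. Otherwise let
\[
g_F(A)=w(A\cap W)\prod_{v\in A\cap S}h_v(A)\big(p_v(A)-1\big).
\]
If $v\in A\cap S$ and $A\cap P(v)=\emptyset$, then $p_v(A)=1$. Hence $g_F$ vanishes outside $\U$.

\begin{lemma}\label{identity}
With $F$ ranging over all patterns,
\[
Z(G;q,w)=\sum_F\ \sum_{R\subseteq S}\ \Big(\prod_{v\in S\setminus R}a_{v,F}\Big)\, g_F^{*q}(W\cup R).
\]
\end{lemma}

\begin{proof}
Since $S$ is independent, summing over the colors of its vertices gives
\[
Z(G;q,w)=\sum_{(A_1,\dots,A_q)}\ \prod_{c=1}^q w(A_c)\prod_{v\in S}\sum_{c=1}^q h_v(A_c)p_v(A_c),
\]
where the outer sum is over the $q$-partitions of $W$. Consider those with pattern $F$. By \eqref{av}, the factor of $v$ equals
\[
a_{v,F}+\sum_{c=1}^q h_v(A_c)\big(p_v(A_c)-1\big).
\]
Expand the product over $v$. A term is specified by the set $R$ of vertices that do not choose $a_{v,F}$, together with a color for each of them. Adding these vertices to their classes gives a $q$-partition $(A'_1,\dots,A'_q)$ of $W\cup R$ all of whose classes respect $F$. Every such partition arises exactly once. The value of the term is $\prod_{v\in S\setminus R}a_{v,F}\cdot\prod_c g_F(A'_c)$.
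\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Greedily choose an independent set $S_0$ of at least $\alpha n/(\Delta+1)$ vertices of degree at most $\Delta$. Apply Theorem~\ref{removal} to $(N(v))_{v\in S_0}$ with $C=8^{\Delta+1}$. We obtain $S\subseteq S_0$ and a set $U$ such that the sets $N(v)\setminus U$, for $v\in S$, are pairwise disjoint, and
\[
|U|\le\frac{|S|}{C},\qquad |S|\ge\frac{\alpha n}{2(\Delta+1)(C+2)^\Delta}.
\]
The set $U$ consists of neighbors of $S_0$, so it is disjoint from $S$.

For each pattern $F$, compute $g_F^{*q}$ by Lemma~\ref{trim}. Then evaluate the sum in Lemma~\ref{identity}, in which only sets $W\cup R\in\U$ contribute. This takes $O^*(|\U|)$ time per pattern.

For $\Delta\ge1$ we have $\ln(e\Delta^2C)\le2^{2\Delta+1}$, and so $\ln(e\Delta^2C)/C\le2^{-\Delta-2}$. By Lemma~\ref{patterns} and \eqref{size}, the total time is
\[
O^*\big(2^n\exp(-2^{-\Delta-2}|S|)\big).
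\]
Finally, $\Delta+1\le2^\Delta$ and $C+2\le2^{3\Delta+4}$ give
\[
2^{-\Delta-2}|S|\ \ge\ \alpha n\,2^{-(3\Delta^2+6\Delta+3)}=\gamma n.\qedhere
\]
\end{proof}

\subsection{Generalization to concentrated graphs}\label{gen}

We now prove Theorem~\ref{twins}. All edges have the same weight $w$, a positive integer. A vertex of $S$ may now have many neighbors, so it can no longer be dropped at the price of a constant. Instead we forget its identity and record only how many such vertices each class receives.

\paragraph{Choosing $S$ and $U$.}
Let $v_0$ be one of the $\alpha n$ vertices in the definition. Replacing $T$ by $N(v_0)$ replaces $\Delta$ by at most $2\Delta+1$. After trying all $v_0$ and renaming $\Delta$, we may thus assume that $T$ is known.

Write $D(v)=(N(v)\triangle T)\setminus\{v\}$. There is a set $S_1$ of at least $\alpha n/2$ vertices with $|D(v)|\le\Delta$ that lies either inside $T$ or outside $T$. Put $\eta=1$ in the first case and $\eta=0$ in the second.

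Join each $v\in S_1$ to the vertices of $D(v)\cap S_1$. The resulting graph has average degree at most $2\Delta$. The Caro--Wei bound gives $S_0\subseteq S_1$ with $|S_0|\ge\alpha n/(4\Delta+2)$ and $D(v)\cap S_0=\emptyset$ for every $v\in S_0$. In $G$, the set $S_0$ is a clique if $\eta=1$ and is independent if $\eta=0$.

Apply Theorem~\ref{removal} to $(D(v))_{v\in S_0}$ with $C=16^{\Delta+1}$, obtaining $S$ and $U$. Put $W=V\setminus S$, $H(v)=D(v)\cap U$ and $P(v)=D(v)\setminus U$. Define $\U$, $\Gamma$, patterns and blocks from these sets as before.

\paragraph{The weight of a class.}
For $u\in W$, let $\omega_u=w^{-1}$ if $u\in T$, and $\omega_u=w$ otherwise. Write $\omega(B)=\prod_{u\in B}\omega_u$, and redefine
\[
h_v(A)=\omega(A\cap H(v)),\qquad p_v(A)=\omega(A\cap P(v)).
\]
For $A\subseteq W$ and $J\subseteq S$, counting the edges inside $A\cup J$ gives
\begin{equation}\label{classweight}
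w^{e(A\cup J)}=\psi(A,|J|)\prod_{v\in J}h_v(A)p_v(A),
\qquad\text{where }\psi(A,j)=w^{\,e(A)+j|A\cap T|+\eta\binom j2}.
\end{equation}

Fix a pattern $F$, and choose a representative $u_B$ in every block $B$ of every set $H(v)$. A class $A$ of a partition with pattern $F$ meets $H(v)$ in one block or not at all. Hence
\begin{equation}\label{three}
h_v(A)p_v(A)=1+\sum_{B}\big(\omega(B)-1\big)\,[u_B\in A]+h_v(A)\big(p_v(A)-1\big),
\end{equation}
where $B$ ranges over the blocks of $H(v)$, and the bracket is $1$ or $0$ as its condition holds or fails. According to the term it chooses in \eqref{three}, we call $v$ \emph{free}, \emph{attached} to $u_B$, or \emph{kept}.

Let $\mathbf m=(m_u)_{u\in U}$ be a vector of nonnegative integers with $|\mathbf m|=\sum_u m_u\le|S|$. It will record the number of vertices attached to each $u$. For $R\subseteq S$ define
\[
\beta_F(R,\mathbf m)=\Big[\prod_{u\in U}z_u^{m_u}\Big]\prod_{v\in S\setminus R}\Big(1+\sum_B\big(\omega(B)-1\big)z_{u_B}\Big),
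\]
where the $z_u$ are indeterminates and the large bracket extracts a coefficient.

Define $g_{F,\mathbf m}(A)=0$ if $A$ does not respect $F$. Otherwise let
\[
g_{F,\mathbf m}(A)=\prod_{v\in A\cap S}h_v(A)\big(p_v(A)-1\big)\cdot
\sum_{i=0}^{|S|}\frac{y^i}{i!}\,\psi\Big(A\cap W,\ |A\cap S|+i+\sum_{u\in A\cap U}m_u\Big).
\]
This function takes values in $\mathbb Q[y]/(y^{n+1})$ and vanishes outside $\U$.

\begin{lemma}\label{identity2}
Write $\ell=|S\setminus R|-|\mathbf m|$. Then
\[
Z(G;q,w)=\sum_F\ \sum_{R\subseteq S}\ \sum_{\mathbf m:\,\ell\ge0}\beta_F(R,\mathbf m)\cdot \ell!\cdot[y^{\ell}]\,g_{F,\mathbf m}^{*q}(W\cup R).
\]
\end{lemma}

\begin{proof}
Consider the $q$-partitions of $V$ whose restriction to $W$ has pattern $F$. Write the weight of each class using \eqref{classweight}, and expand the factor of every $v\in S$ using \eqref{three}.

Fix the set $R$ of kept vertices, a $q$-partition $(A_1,\dots,A_q)$ of $W\cup R$, and the vector $\mathbf m$. A vertex attached to $u$ contributes only when it lies in the class of $u$. The choices of which vertices of $S\setminus R$ are attached, and to which representatives, have total coefficient $\beta_F(R,\mathbf m)$.

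Each such choice leaves $\ell$ free vertices. They can be distributed in $\ell!/\prod_c i_c!$ ways so that class $c$ receives $i_c$ of them. That class then contains
\[
|A_c\cap S|+i_c+\sum_{u\in A_c\cap U}m_u
\]
vertices of $S$, and this number determines its factor $\psi$. Summing over $i_1+\dots+i_q=\ell$ gives $\ell!\,[y^\ell]\prod_c g_{F,\mathbf m}(A_c)$. Summing over the partitions, and then over $\mathbf m$, $R$ and $F$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twins}]
Since $|U|\le|S|/C$, the number of vectors $\mathbf m$ is
\[
L=\binom{|S|+|U|}{|U|}\le\exp\Big(\frac{\ln(e(C+1))}{C}\,|S|\Big).
\]
Fix a pattern $F$. Only sets $R$ with $W\cup R\in\U$ contribute to Lemma~\ref{identity2}. For each of them, we obtain all the coefficients $\beta_F(R,\mathbf m)$ in $O^*(L)$ time by multiplying the factors one at a time. For each $\mathbf m$, we compute $g_{F,\mathbf m}^{*q}$ by Lemma~\ref{trim}. The time per pattern is therefore $O^*(L|\U|)$.

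For $C=16^{\Delta+1}$ and $\Delta\ge1$ we have
\[
\frac{\ln(e\Delta^2C)+\ln(e(C+1))}{C}\le\frac{2^{3\Delta+2}}{2^{4\Delta+4}}=2^{-\Delta-2}.
\]
By Lemma~\ref{patterns} and \eqref{size}, the total time is again $O^*(2^n\exp(-2^{-\Delta-2}|S|))$. Theorem~\ref{removal} gives $|S|\ge\alpha n\,2^{-O(\Delta^2)}$, which completes the proof.
\end{proof}

\section{Removal Lemma For Small Sets}\label{sec:removal}

In this section we prove Theorem~\ref{removal}. As in \cite{Zamir}, we remove all elements whose degree exceeds a threshold, and we average over the threshold. The difference is in the accounting. We charge each set separately, according to the degrees of its own elements.

For $u\in\bigcup\F$, let $d(u)$ be the number of members of $\F$ that contain $u$. For a real $\tau\ge1$ and $X\in\F$, put
\[
U_\tau=\{u:d(u)>\tau\},\qquad s_X(\tau)=\sum_{u\in X\setminus U_\tau}\big(d(u)-1\big),
\]
and define
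\[
\varphi_X(\tau)=\frac1{1+s_X(\tau)}-C\sum_{u\in X\cap U_\tau}\frac1{d(u)}.
\]

\begin{lemma}\label{threshold}
For every $\tau\ge1$ one can find, in polynomial time, a subfamily $\F_\tau$ whose pairwise intersections lie in $U_\tau$ and which satisfies
\[
|\F_\tau|-C|U_\tau|\ge\sum_{X\in\F}\varphi_X(\tau).
\]
\end{lemma}

\begin{proof}
Join two members of $\F$ when they share an element outside $U_\tau$. The degree of $X$ in this graph is at most $s_X(\tau)$. The Caro--Wei bound gives an independent set $\F_\tau$ of size at least $\sum_X1/(1+s_X(\tau))$. Moreover, each $u$ lies in exactly $d(u)$ members, so
\[
|U_\tau|=\sum_{X\in\F}\ \sum_{u\in X\cap U_\tau}\frac1{d(u)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{integral}
Let $\lambda=C+2$ and $M=e\lambda^{\Delta+1}$. For every $X\in\F$,
\[
\int_1^M\varphi_X(\tau)\,d\tau\ \ge\ 2\lambda-1 .
\]
\end{lemma}

\begin{proof}
An element $u\in X$ lies in $U_\tau$ only when $\tau<d(u)$. It therefore contributes at most $C$ to the integral of the subtracted term. In total, that term contributes at most $C\Delta$.

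For the positive term, list the degrees of those elements of $X$ whose degree is at most $M$. Pad the list with ones, which do not affect $s_X$, to obtain $d_1\le\dots\le d_\Delta$. Put $d_0=1$ and $d_{\Delta+1}=M$. Define
\[
a_{-1}=1,\qquad a_j=a_{j-1}+d_j-1\quad(0\le j\le\Delta+1).
\]
Thus $a_0=1$ and $a_{\Delta+1}\ge M$. For $d_j\le\tau<d_{j+1}$ we have $1+s_X(\tau)=a_j$. Also $d_{j+1}-d_j=a_{j+1}-2a_j+a_{j-1}$. Hence
\[
\int_1^M\frac{d\tau}{1+s_X(\tau)}
=\sum_{j=0}^{\Delta}\frac{a_{j+1}-2a_j+a_{j-1}}{a_j}
\ \ge\ \sum_{j=0}^{\Delta}\frac{a_{j+1}}{a_j}-2(\Delta+1)+1 .
\]
In the last step we kept $a_{-1}/a_0=1$ and discarded the other ratios $a_{j-1}/a_j$.

The product of the $\Delta+1$ ratios $a_{j+1}/a_j$ is at least $M$. By the inequality of arithmetic and geometric means, their sum is at least
\[
(\Delta+1)\,\lambda\, e^{1/(\Delta+1)}\ \ge\ (\Delta+2)\lambda.
\]
Altogether, the integral of $\varphi_X$ is at least $(\Delta+2)\lambda-2\Delta-1-C\Delta=2\lambda-1$.
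\end{proof}

\begin{proof}[Proof of Theorem~\ref{removal}]
Sum Lemma~\ref{integral} over $X\in\F$. Since $\lambda\ge2$, some $\tau\in[1,M]$ satisfies
\[
\sum_{X\in\F}\varphi_X(\tau)\ \ge\ \frac{2\lambda-1}{e\lambda^{\Delta+1}}\,|\F|\ \ge\ \frac{3}{2e}\cdot\frac{|\F|}{\lambda^{\Delta}}\ \ge\ \frac{|\F|}{2(C+2)^\Delta}.
\]
Lemma~\ref{threshold} gives the required $\F'=\F_\tau$ and $U=U_\tau$. The construction depends only on $\lfloor\tau\rfloor$ and does not change once $\tau\ge|\F|$. It therefore suffices to try $\tau=1,\dots,|\F|$.
\end{proof}

\section{Conclusions and Open Problems}\label{concl}

A linear number of vertices with almost the same neighborhood suffices to compute the Tutte polynomial exponentially faster than $2^n$. The rest of the graph and the number of colors are arbitrary.

Problem~\ref{openall} remains open, and our method does not reach it. In \cite{Zamir}, the graphs that are not $(\alpha,\Delta)$-bounded are handled by coloring a small dominating set, which shortens the lists of the other vertices. This has no analog when monochromatic edges are allowed, so even the following case needs a new idea.

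\begin{open}
Can Max-$k$-Cut be solved on all graphs in $O((2-\varepsilon_k)^n)$ time, with $\varepsilon_k>0$, for every fixed $k$?
\end{open}

Theorem~\ref{twins} requires one set $T$ common to all the special vertices. A natural next step is to assume only that the graph has $\alpha n$ disjoint \emph{pairs} of vertices whose neighborhoods differ in at most $\Delta$ places. It would also be interesting to decide whether $C+2$ can be replaced by $C+1$ in Theorem~\ref{removal} when $C$ is a positive integer.

\end{document}
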